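# Optimal Hölder–logarithmic stability for the planar Gel'fand–Calderón problem at all nonnegative energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We improve Santacesaria's stability estimate for recovering a planar potential from its Dirichlet-to-Neumann map. The new estimate holds at every energy $E\ge0$ and for complex potentials. Only the difference of the potentials needs to be smooth, and the Hölder term does not grow with $E$. Real-valued examples show that both the Hölder exponent and the logarithmic term are optimal. In particular, the logarithmic exponent $m-2$ is sharp in $W^{m,1}$, as Santacesaria conjectured.

## 1. Introduction

Let $D\subset\mathbb R^2$ be a bounded Lipschitz domain with $\overline D\subset B=\{|x|<\ell\}$, and let $E=\kappa^2$ with $\kappa\ge0$. Let $\Phi_v$ be the Dirichlet-to-Neumann map of
$$(-\Delta+v-E)u=0\quad\text{in }D.$$
Whenever we write $\Phi_v$, it is understood that $E$ is not a Dirichlet eigenvalue of $-\Delta+v$. Potentials may be complex and are extended by zero. We use $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$ and the notation
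$$q=v_1-v_2,\qquad \|\Phi_{v_1}-\Phi_{v_2}\|_{L^2(\partial D)\to L^2(\partial D)}\le\delta,\qquad R=\sqrt E+\log(3+\delta^{-1}),$$
where $0<\delta\le1$. For solutions $u_j\in H^1(D)$ with potentials $v_j$, Alessandrini's identity reads
$$\langle(\Phi_{v_1}-\Phi_{v_2})u_1,u_2\rangle_{\partial D}=\int_Dq\,u_1u_2\,dx.\tag{1}$$

The maps $\Phi_v$ are symmetric for this bilinear pairing. By duality and interpolation, the $L^2\to L^2$ norm of their difference is at most its $L^\infty\to L^\infty$ norm. We prove the upper bounds with the smaller norm and construct the examples with the larger one, so all results hold for both.

### Known results

Santacesaria [S] assumes that $\partial D\in C^2$, that the $v_j$ are real and supported in $D$, that $\|v_j\|_{W^{m,1}}\le M$ with $m>2$, and that $E>E_1(M,D)$. With the $L^\infty\to L^\infty$ norm, he proves for $0<\tau\le1$ and small $\delta$ that
$$\|q\|_\infty\le C\Big(E\delta^\tau+\big(\sqrt E+(1-\tau)\log(3+\delta^{-1})\big)^{-(m-2)}\Big).\tag{2}$$
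He remarks that complex potentials can also be treated at large energy. To my knowledge, (2) is still the best estimate of this type in the plane. For dimensions $\ge3$, see [IN, INUW]. The other closest results are these.

* **Low energy.** At $E=0$ the exponent $m-2$ is known for potentials of conductivity type [S1]. For general potentials the known logarithmic exponents are less than $1$ [NS, BIY]. In particular, [BIY] gives the $L^2$ rate $|\log\delta|^{-s/2}$ for $H^s$ potentials, $s\in(0,1]\setminus\{1/2\}$, with a Cauchy data distance in place of $\delta$.
* **Rough potentials.** Cârstea–Wang [CW] and Feizmohammadi [F] recently proved uniqueness in $L^p$ for all $p>1$.
* **Band-limited differences.** Liimatainen–Salo–Trad [LST] prove Lipschitz stability with an energy-independent constant when the $v_j$ are bounded, $q$ is a trigonometric polynomial, and $E$ is large relative to its degree.
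* **Instability.** As recorded in [S], the examples of [M, I] exclude logarithmic exponents above $2m$ for real $C^m$ potentials and above $m$ for complex ones. See also [KRS, KUW]. Sharpness of $m-2$ in $W^{m,1}$ is conjectured in [S].

### New results

**Theorem 1.** Let $m>2$, $\|v_j\|_\infty\le M$ and $|\hat q(\xi)|\le M(1+|\xi|)^{-m}$. Put
$$d=\operatorname{dist}(\operatorname{supp}q,\partial D)\ge0,\qquad \Lambda=\log\Big(3+\frac1{d+\delta}\Big).$$
There is $C=C(D,M,m)$ such that, for every $E\ge0$,
$$\|q\|_\infty\le C\Big((\Lambda\delta)^{\frac{m-2}{m-1}}+R^{-(m-2)}\Big).\tag{3}$$
If $\|v_j\|_\infty\le M$ is weakened to $\|v_j\|_p\le M$ for some $p>1$, then
$$\|q\|_\infty\le C(D,M,m,p)\Big(\delta^{\frac{m-2}{m}}+R^{-(m-2)}\Big).\tag{4}$$

The factor $\Lambda$ is bounded when $q$ is supported in a fixed compact subset of $D$. It never exceeds $\log(3+\delta^{-1})$.

The hypotheses of [S] imply those of Theorem 1, with a different $M$. Moreover, (4) already implies (2) for every $\tau$. Indeed, if $E\ge\delta^{-2/m}$, then $\delta^{(m-2)/m}\le E\delta$. Otherwise $R\le C\delta^{-1/m}$, so $\delta^{(m-2)/m}\le CR^{-(m-2)}$. In contrast, (2) gives no information once $E\delta\ge1$.

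**Theorem 2.** Let $p>1$, $\|v_j\|_p\le M$ and $q\in L^2$. There is $C=C(D,\ell,M,p)$ such that, for all $E\ge0$ and $\rho\ge1$,
$$\|q\|_2\le C\rho\,e^{\ell\sqrt{(\rho^2-4E)_+}}\,\delta+\|\hat q\|_{L^2(|\xi|>\rho)}.\tag{5}$$
Suppose also that $\|\hat q\|_{L^2(|\xi|>\rho)}\le M\rho^{-s}$ for some $s>0$ and all $\rho\ge1$. Then, with $C$ also depending on $s$,
$$\|q\|_2\le C\big(\delta^{s/(s+1)}+R^{-s}\big).\tag{6}$$

For $q$ bounded in $H^s(\mathbb R^2)$, this doubles the exponent of [BIY] and allows every $s>0$. Since it requires $q\in L^2$, Theorem 2 does not contain the uniqueness theorem of [CW, F].

**Theorem 3 (optimality).** Let $m\ge3$ be an integer and $M>0$. Let $\sigma_D$ be the Dirichlet spectrum of $-\Delta$ in $D$.

**(a)** Let $\partial D\in C^2$. There are $c>0$ and a closed disc in $D$ with the following property. Whenever $E\ge0$, $0<\delta\le1$ and $\operatorname{dist}(E,\sigma_D)\ge1/R$, there is a real $v$ supported in that disc such that
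$$\|v\|_{W^{m,1}}\le M,\qquad\|\Phi_v-\Phi_0\|_{L^\infty\to L^\infty}\le\delta,\qquad\|v\|_\infty\ge cR^{-(m-2)}.$$

**(b)** Let $D$ be the unit disc. The first term in (3) cannot be replaced by a function of $\delta$ that is $o(\delta^{(m-2)/(m-1)})$ as $\delta\to0$. This remains true with the $L^\infty\to L^\infty$ norm, for $v_2=0$ and real $v_1\in C_c^\infty(|x|<\frac12)$ with $\|v_1\|_{W^{m,1}}\le M$.

For fixed $E\notin\sigma_D$, part (a) applies to all small $\delta$. This proves the conjecture of [S]. By Weyl's law, part (a) applies to all $\delta$ on a set of energies of density one, so the joint dependence on $E$ and $\delta$ is also sharp. I do not claim that the factor $\Lambda$, or the Hölder exponents in (4) and (6), are optimal.

### Method

We compare $\hat q$ with the integrals (1), and show that the error is a small multiple of $\|q\|_2$ in $L^2(d\xi)$. It can therefore be absorbed. An absorption argument for band-limited differences appears in [LST].

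We use three classical families of solutions: Faddeev's (see [N], and [SP] for the associated Born approximation), scattering solutions, and Bukhgeim's [B]. Averaging over the centre of Bukhgeim's phase follows [BIY, BTW].

The examples use a transformation operator of Gel'fand–Levitan–Marchenko type, and the link between radial potentials and moment problems (see [DMMN, MMS]). The main point there is a bound uniform in $E$.

## 2. Proof of Theorem 2

We may assume $1<p<2$. Primes on exponents denote conjugate exponents. Set
$$\varepsilon=\frac1{2p'}\in\Big(0,\frac14\Big),\qquad\frac1\nu=\frac12-\varepsilon.$$
A *$v$-solution* is a function $u\in C(\overline B)$ with $(-\Delta+v-E)u=0$ in $B$. It lies in $W^{2,p}_{\rm loc}(B)$, hence in $H^1(D)$. Put
$$\delta_0=\sup\Big\{\Big|\int q\,u_1u_2\Big|:\ u_j\text{ is a }v_j\text{-solution},\ |u_j|\le1\Big\}.$$
By (1), $\delta_0\le|\partial D|\,\delta$. Define
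$$b=b(\xi)=\tfrac12\sqrt{(|\xi|^2-4E)_+},\qquad X(\xi)=\big(|\hat q(\xi)|-4\delta_0e^{2\ell b}\big)_+.$$
For any $v_j$-solutions with $|u_j|\le2e^{\ell b(\xi)}$,
$$X(\xi)\le\Big|\int q\,(u_1u_2-e^{-ix\cdot\xi})\,dx\Big|.\tag{7}$$
All constants and thresholds in this section depend only on $D,\ell,M,p$, unless indicated otherwise.

### 2.1. Frequencies above $2\kappa$

**Lemma 4.** There are $b_0,\kappa_0$ such that $\|X\|_{L^2(b>b_0)}\le\|q\|_2$ for all $\kappa\ge0$, and $\|X\|_{L^2(0<b\le b_0)}\le\|q\|_2$ for $\kappa\ge\kappa_0$.

*Proof.* For $|\xi|>2\kappa$ put $a=|\xi|/2\ge b$, $w=ab$, and
$$k_{1,2}=-\xi/2\pm ib\,\xi^\perp/|\xi|.$$
Then $k_j\cdot k_j=E$ and $k_1+k_2=-\xi$. The operator $e^{-ik_j\cdot x}(-\Delta-E)e^{ik_j\cdot x}$ has symbol
$$P_j(\eta)=\eta\cdot(\eta-\xi)\pm i\tfrac ba\,\eta\cdot\xi^\perp.$$
Since $|\eta|^2|\eta-\xi|^2=(\eta\cdot(\eta-\xi))^2+(\eta\cdot\xi^\perp)^2$, we have
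$$\frac1{|P_j(\eta)|}\le\frac a{b\,|\eta||\xi-\eta|}\le\frac1{2b}\Big(\frac1{|\eta|}+\frac1{|\xi-\eta|}\Big).\tag{8}$$

*The solutions.* In polar coordinates $(t,\varphi)$ about $\xi/2$, we have $P_j=t^2-a^2\pm2ibt\sin\varphi$. On $\{|P_j|<s\}$ we have $|t^2-a^2|<s$. If $s\le w/2$, then also $t\ge a/\sqrt2$, and so $|\sin\varphi|\le s/w$. Hence
$$|\{|P_j|<s\}|\le Cs\min(1,s/w).$$
Integrating this distribution function gives $\|1/P_j\|_{r'}\le C_rw^{-1/r}$ for $2<r<\infty$. By Hausdorff–Young, $g_j=\mathcal F^{-1}(1/P_j)$ satisfies $\|g_j\|_r\le C_rw^{-1/r}$. Taking $r=p'$ and $r=\nu$ gives
$$\|g_j*f\|_\infty\le Cw^{-2\varepsilon}\|f\|_p,\qquad\|g_j*f\|_{L^2(B)}\le Cw^{-1/2+\varepsilon}\|f\|_1.\tag{9}$$
For $w\ge w_0$, the equation $\mu_j=1-g_j*(v_j\mu_j)$ therefore has a continuous solution with
$$\|\mu_j-1\|_\infty\le Cw^{-2\varepsilon}\le1.\tag{10}$$
We use $u_j=e^{ik_j\cdot x}\mu_j$ in (7).

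*The error.* Write $\mu_1\mu_2-1=-g_1*v_1-g_2*v_2+Z$, where
$$Z=(\mu_1-1)(\mu_2-1)-\sum_jg_j*\big(v_j(\mu_j-1)\big).$$
By (9) and (10), $\|Z\|_{L^2(B)}\le Cw^{-1/2-\varepsilon}$. By (8),
$$\Big|\int qe^{-ix\cdot\xi}(g_j*v_j)\Big|=\frac1{4\pi^2}\Big|\int\frac{\hat q(\xi-\eta)\hat v_j(\eta)}{P_j(\eta)}\,d\eta\Big|\le\frac{F_j(\xi)}b,$$
where
$$F_j=\frac{|\hat v_j|}{|\cdot|}*|\hat q|+|\hat v_j|*\frac{|\hat q|}{|\cdot|}.$$

We have $\|\hat v_j\|_{p'}+\|\hat v_j\|_\infty\le C$ and $\|\hat q\|_2+\|\hat q\|_\infty\le C\|q\|_2$. Also, $|\eta|^{-1}$ lies in $L^\nu(|\eta|>1)$, and in $L^s(|\eta|<1)$ for every $s<2$. Hölder's inequality gives
$$\big\|\hat v_j/|\cdot|\big\|_{1/(1/2+\varepsilon)}\le C,\qquad\big\|\hat q/|\cdot|\big\|_{1/(1-\varepsilon)}\le C\|q\|_2.$$
Young's inequality now gives $\|F_j\|_{1/\varepsilon}\le C\|q\|_2$.

Since $w\ge b^2$, for $b^2\ge w_0$ we obtain
$$X\le b^{-1}(F_1+F_2)+Cb^{-1-2\varepsilon}\|q\|_2.$$
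In polar coordinates $d\xi=4b\,db\,d\theta$. Thus $\|b^{-1}\|_{L^\nu(b>b_0)}$ and $\|b^{-1-2\varepsilon}\|_{L^2(b>b_0)}$ are both at most $Cb_0^{-2\varepsilon}$. As $1/\nu+\varepsilon=1/2$, the first assertion follows by Hölder's inequality on fixing $b_0$ large.

For the second assertion, let $\kappa$ be large. The set $\{0<b<\kappa^{-1/2}\}$ has area $4\pi/\kappa$, and $X\le|\hat q|\le C\|q\|_2$ there. The set $\{\kappa^{-1/2}\le b\le b_0\}$ has area at most $4\pi b_0^2$. On it $w\ge\kappa^{1/2}$, so (7) and (10) give $X\le C\kappa^{-\varepsilon}\|q\|_2$. ∎

### 2.2. Frequencies below $2\kappa$

Let $\kappa\ge2$, and let $G=\frac i4H_0^{(1)}(\kappa|x|)$ be the outgoing fundamental solution of $-\Delta-E$. We use three standard estimates:
$$|G(x)|\le C_\beta(\kappa|x|)^{-\beta}\qquad(0<\beta\le\tfrac12),\tag{11}$$
$$\|G*f\|_{L^2(B)}\le C\kappa^{-1}\|f\|_2\qquad(\operatorname{supp}f\subset\overline B),\tag{12}$$
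$$\|\hat f(\kappa\,\cdot)\|_{L^2(S^1)}\le C(h/\kappa)^{1/2}\|f\|_2\qquad(\operatorname{supp}f\text{ in a disc of radius }h).\tag{13}$$
Here (11) follows from the asymptotics of $H_0^{(1)}$, and (12) is Agmon's resolvent estimate [A]. To prove (13), split the circle into four arcs that are graphs of slope at most one. On each arc, apply Cauchy–Schwarz in one coordinate and Plancherel in the other.

**Lemma 5.** After increasing $\kappa_0$, we have $\|X\|_{L^2(|\xi|<2\kappa)}\le\|q\|_2$ for $\kappa\ge\kappa_0$.

*Proof.* Put $e_\theta=e^{-i\kappa\theta\cdot x}$ for $\theta\in S^1$. By (11), $\|G\|_{L^{p'}(2B)}\le C\kappa^{-2\varepsilon}$. For large $\kappa$, a Neumann series gives $v_j$-solutions
$$u_{j,\theta}=e_\theta+r_{j,\theta},\qquad r_{j,\theta}=-G*(v_ju_{j,\theta}),\qquad\|r_{j,\theta}\|_{L^\infty(B)}\le C\kappa^{-2\varepsilon}\le1.$$
By (7),
$$X(\kappa(\theta+\theta'))\le\Big|\int q\,\big(r_{1,\theta}e_{\theta'}+e_\theta r_{2,\theta'}+r_{1,\theta}r_{2,\theta'}\big)\Big|.\tag{14}$$

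*The quadratic term.* Consider convolution with $G$ as an operator on $B$. By (11), its $L^1\to L^4$ norm is $O(\kappa^{-1/2+\varepsilon/2})$ and its $L^2\to L^\infty$ norm is $O(\kappa^{-1/2})$. The latter bound and (12) show that its $L^2\to L^4$ norm is $O(\kappa^{-3/4})$. Interpolating between $L^1$ and $L^2$ with parameter $4\varepsilon$, we find that its $L^p\to L^4$ norm is $O(\kappa^{-1/2-\varepsilon/2})$. The last term in (14) is therefore at most $C\kappa^{-1-\varepsilon}\|q\|_2$.

*The linear terms.* For $y\in B$ put $T(y,\theta')=\int q(x)G(x-y)e_{\theta'}(x)\,dx$. Split this integral into the disc $|x-y|\le1/\kappa$ and $O(\log\kappa)$ dyadic annuli about $y$. The disc contributes at most $C\kappa^{-1}\|q\|_2$, by Cauchy–Schwarz. By (11) and (13), an annulus of radius $h$ contributes at most $C(h/\kappa)^{1/2}(\kappa h)^{-1/2}\|q\|_2$ in $L^2(d\theta')$. Thus
$$\sup_{y\in B}\|T(y,\cdot)\|_{L^2(S^1)}\le\Theta:=C\kappa^{-1}\log\kappa\,\|q\|_2.$$

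Now $\int q\,r_{1,\theta}e_{\theta'}=-\int v_1u_{1,\theta}\,T(\cdot,\theta')$. Write
$$v_1u_{1,\theta}=v^\flat e_\theta+f_\theta,\qquad v^\flat=v_1\mathbf 1_{\{|v_1|\le\kappa^{1/4}\}}.$$
Then $\|f_\theta\|_1\le C\kappa^{-(p-1)/4}+C\kappa^{-2\varepsilon}\le C\kappa^{-\varepsilon/2}$. By Minkowski's inequality, $f_\theta$ contributes at most $C\kappa^{-\varepsilon/2}\Theta$ in $L^2(d\theta\,d\theta')$. By (13) in the variable $\theta$, the part $v^\flat e_\theta$ contributes at most $C\kappa^{-1/2}\kappa^{1/4}\Theta$. The other linear term is symmetric.

The map $(\theta,\theta')\mapsto\kappa(\theta+\theta')$ covers $\{|\xi|<2\kappa\}$ and has Jacobian at most $\kappa^2$. Therefore
$$\|X\|_{L^2(|\xi|<2\kappa)}\le C\kappa^{-\varepsilon/2}\log\kappa\,\|q\|_2.\qquad∎$$

### 2.3. Bounded frequencies at bounded energy

**Lemma 6.** For $\kappa\le\kappa_0$ and all sufficiently large $\tau$,
$$|\hat q(\xi)|\le C_\tau\delta_0+C\big(\tau^{-\varepsilon/4}+\tau^{-1}(1+|\xi|^2)\big)\|q\|_2.$$

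*Proof.* Identify $\mathbb R^2$ with $\mathbb C$. Put $V_j=(v_j-E)\mathbf 1_B$, so that $\|V_j\|_p\le C$. Fix $\chi\in C_c^\infty(2B)$ with $0\le\chi\le1$ and $\chi=1$ near $\overline B$. For $z_0\in2B$ let $\phi(z)=2\operatorname{Re}(z-z_0)^2$.

Let $\bar\partial^{-1}$ and $\partial^{-1}$ be convolution with $1/(\pi z)$ and $1/(\pi\bar z)$. For $f\in L^p(B)$ set
$$S_1f=\tfrac14\bar\partial^{-1}\big(\chi e^{-i\tau\phi}\,\partial^{-1}(e^{i\tau\phi}f)\big).$$
Define $S_2$ by exchanging $\partial$ and $\bar\partial$. Both operators map $L^p(B)$ into $C(\overline B)$, since the inner Cauchy transform lies in $L^{2p/(2-p)}$ and $2p/(2-p)>2$.

*Step 1: the kernels.* For $z\ne y$ in $\overline B$, put
$$H(\zeta)=|\zeta-z|^{-1}+|\zeta-y|^{-1}+|\zeta-z_0|^{-1}.$$
We claim that, for $0<\beta<1$,
$$|S_j(z,y)|\le C\tau^{-\beta}\int_{2B}\frac{H(\zeta)^\beta\,d\zeta}{|\zeta-z|\,|\zeta-y|\,|\zeta-z_0|^\beta},\tag{15}$$
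where $d\zeta$ denotes area measure.

Up to a factor of constant modulus, the kernel is $\int e^{-i\tau\phi}A\,d\zeta$, where
$$|A|\le A_0:=\frac{\mathbf 1_{2B}}{|\zeta-z||\zeta-y|},\qquad|\nabla A|\le CA_0H.$$
Let $t(\zeta)=\tau|\zeta-z_0|/H(\zeta)$, so that $|\nabla t|\le CtH$. Insert a smooth function of $t$ that equals $0$ for $t\le1$ and $1$ for $t\ge2$. It vanishes near $z$, $y$ and $z_0$. In the part containing this cutoff, integrate by parts once using
$$e^{-i\tau\phi}=\frac i{2\tau(\zeta-z_0)}\,\partial_\zeta e^{-i\tau\phi}.$$
Bound the other part by absolute values. The total is at most $C\int A_0\min(1,t^{-1})\le C\int A_0t^{-\beta}$, which is (15).

Integrating (15) in $z_0$ gives
$$\int_{2B}|S_j(z,y)|\,dz_0\le C_\beta\tau^{-\beta}\int_{2B}\frac{|\zeta-z|^{-\beta}+|\zeta-y|^{-\beta}}{|\zeta-z||\zeta-y|}\,d\zeta\le C_\beta\tau^{-\beta}|z-y|^{-\beta}.\tag{16}$$

*Step 2: the solutions.* Since $H\le C(|\zeta-z||\zeta-y||\zeta-z_0|)^{-1}$ on $2B$, (15) also gives
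$$|S_jf(z)|\le C\tau^{-\beta}\int_{2B}|\zeta-z|^{-1-\beta}|\zeta-z_0|^{-2\beta}\,\big(|\cdot|^{-1-\beta}*|f|\big)(\zeta)\,d\zeta.$$
Take $\beta=\varepsilon/2$, so that $(1+3\beta)\nu'<2$. The product of the first two factors is then uniformly bounded in $L^{\nu'}(2B)$. Since $1/p+1/\nu'=1+1/\nu$, Young's inequality bounds the last factor in $L^\nu(2B)$ by $C\|f\|_p$. Hence $\|S_jf\|_{L^\infty(B)}\le C\tau^{-\varepsilon/2}\|f\|_p$.

For large $\tau$ we can therefore solve $f_j=1+S_j(V_jf_j)$ in $C(\overline B)$, with $|f_j-1|\le C\tau^{-\varepsilon/2}\le1$. Since $\Delta=4\partial\bar\partial$, the functions
$$u_1=e^{i\tau(z-z_0)^2}f_1,\qquad u_2=e^{i\tau(\bar z-\bar z_0)^2}f_2$$
are $v_j$-solutions. Consequently
$$\Big|\int q\,e^{i\tau\phi}f_1f_2\Big|\le C_\tau\delta_0.\tag{17}$$

*Step 3: higher-order terms.* Write $f_1f_2-1=S_1V_1+S_2V_2+Z$. Then
$$|Z(z)|\le C\tau^{-\varepsilon/2}\sum_j\int|S_j(z,y)||V_j(y)|\,dy.$$
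Using (16) with $\beta=1-\varepsilon/4$, and $|\cdot|^{-\beta}\in L^2_{\rm loc}$, we get
$$\int_{2B}\int|qZ|\,dz\,dz_0\le C\tau^{-1-\varepsilon/4}\|q\|_2.\tag{18}$$

*Step 4: first-order terms.* By Fubini's theorem,
$$\Big|\int qe^{i\tau\phi}S_1V_1\Big|\le\int_{2B}\big|\bar\partial^{-1}(e^{i\tau\phi}q)\big|\,\big|\partial^{-1}(e^{i\tau\phi}V_1)\big|\,d\zeta.$$
The mixed term of $\phi$ is $-4\operatorname{Re}(zz_0)$. So Hausdorff–Young in $z_0$ gives, for $1<s<2$ and $f$ supported in $\overline B$,
$$\big\|\bar\partial^{-1}(e^{i\tau\phi}f)(\zeta)\big\|_{L^2(2B,\,dz_0)}\le C\tau^{-2/s'}\big(|f|^s*|\cdot|^{-s}\big)(\zeta)^{1/s}.$$
The same holds for $\partial^{-1}$.

By Young's inequality, the $L^2(2B,d\zeta)$ norm of the last factor is at most $C\|f\|_2$. If $s<p$, it is also at most $C\|f\|_p$, because $|\cdot|^{-s}\in L^\sigma_{\rm loc}$ for $1/\sigma=1+s/2-s/p$. Choose $2/s'=1-\varepsilon$ for $q$, and $2/s'=2\varepsilon$ for $V_1$. Cauchy–Schwarz gives, for $j=1$ and likewise for $j=2$,
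$$\int_{2B}\Big|\int qe^{i\tau\phi}S_jV_j\Big|\,dz_0\le C\tau^{-1-\varepsilon}\|q\|_2.\tag{19}$$

*Step 5: conclusion.* Let $Q(z_0)=\frac{2\tau}\pi\int qe^{i\tau\phi}\,dz$. By (17)–(19),
$$\|Q\|_{L^1(2B)}\le C_\tau\delta_0+C\tau^{-\varepsilon/4}\|q\|_2.$$
The Fresnel integral gives $\hat Q=e^{-i(\xi_1^2-\xi_2^2)/(8\tau)}\hat q$. Hence $\|Q-q\|_{H^{-2}}\le C\tau^{-1}\|q\|_2$. Pairing $q=Q+(q-Q)$ with $\chi e^{-ix\cdot\xi}$ proves the lemma. ∎

### 2.4. End of the proof

If $\kappa\ge\kappa_0$, Lemmas 4 and 5 give $\|X\|_2\le3\|q\|_2$.

If $\kappa\le\kappa_0$, the set $\{b\le b_0\}$ lies in a fixed disc. Lemma 6, with one fixed large $\tau$, gives $\|\hat q\|_{L^2(b\le b_0)}\le C\delta_0+\|q\|_2$. Lemma 4 covers the remaining frequencies.

In both cases $\|X\|_2\le3\|q\|_2+C\delta_0$. Therefore
$$2\pi\|q\|_2=\|\hat q\|_2\le3\|q\|_2+C\rho\,e^{\ell\sqrt{(\rho^2-4E)_+}}\delta_0+\|\hat q\|_{L^2(|\xi|>\rho)},$$
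which proves (5).

To prove (6), put $L=\log(3+\delta^{-1})>1$. If $\kappa\le L$, take $\rho=\max(1,L/(2\ell))$. Then (5) gives $\|q\|_2\le C(L\delta^{1/2}+L^{-s})\le CR^{-s}$. If $\kappa>L$, take $\rho=\min(\kappa,\delta^{-1/(s+1)})$. The exponential factor is then $1$ and $\rho\delta\le\rho^{-s}$, so (6) follows. ∎

**Remark.** The proof uses the data only through $\delta_0$, which is defined even at Dirichlet eigenvalues. By Caccioppoli's inequality, $\|u\|_{H^1(D)}\le C(1+\kappa)\|u\|_{C(\overline B)}$ for $v_j$-solutions. So at fixed energy, (6) also holds with the $H^{1/2}\to H^{-1/2}$ norm, or with the Cauchy data distance of [BIY].

## 3. Proof of Theorem 1

The hypothesis on $\hat q$ allows $s=m-1$ in (6). It also gives $\|q\|_\infty\le C(\rho\|q\|_2+\rho^{2-m})$ for all $\rho>0$. Hence $\|q\|_\infty\le C\|q\|_2^{(m-2)/(m-1)}$, and (4) follows.

Now let the $v_j$ be bounded. We shall prove that, for some $c=c(D,M)>0$,
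$$\|q\|_\infty\le C(\rho\Lambda\delta+\rho^{2-m})\qquad\text{if }1\le\rho\le\min(c\kappa,\delta^{-1}).\tag{20}$$
This suffices. If $c\kappa\le L$, then $R\le CL$ and (3) follows from (4). If $\Lambda\delta\ge1$, then (3) is trivial. In the remaining case, take $\rho=\min(c\kappa,(\Lambda\delta)^{-1/(m-1)})$ in (20).

*Step 1: a mollifier made of products of free solutions.* Fix $\psi\in C_c^\infty(-1,1)$ with $\psi=1$ on $[-\frac12,\frac12]$. Define $\Psi$ by $\hat\Psi(\xi)=\psi(|\xi|/\rho)$. Then
$$\|q-\Psi*q\|_\infty\le C\rho^{2-m}.\tag{21}$$
In the formula $\Psi(x)=\frac1{2\pi}\int_0^\rho\psi(s/\rho)J_0(s|x|)\,s\,ds$, substitute $s=2\kappa\sin(t/2)$. The addition formula
$$J_0\big(2r\sin(t/2)\big)=\sum_{n\in\mathbb Z}J_n(r)^2\cos nt$$
then gives
$$\Psi(x)=\sum_nc_nJ_n(\kappa|x|)^2,\qquad c_n=\frac{\kappa^2}{2\pi}\int_0^\pi g(t)\cos nt\,dt,$$
where $g(t)=\psi\big(2\kappa\rho^{-1}\sin(t/2)\big)\sin t$.

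The function $g$ is supported in $t\le\pi\rho/(2\kappa)$, and $|g|\le C\rho/\kappa$, $|g'|\le C$, $|g''|\le C\kappa/\rho$. A direct estimate and two integrations by parts give
$$|c_n|\le C\min(\rho^2,\kappa^2/n^2),\qquad\sum_n|c_n|\le C\kappa\rho.\tag{22}$$
We have $\sum_nJ_n^2=1$. By van der Corput's lemma, $|J_n(r)|\le Cr^{-1/2}$ for $|n|\le r/2$. The first fact bounds the next sum by $C\rho^2$. Splitting it at $|n|=\kappa r/2$ bounds it by $C\rho/r+C\min(\rho^2,r^{-2})$. Thus
$$\sum_n|c_n|J_n(\kappa r)^2\le C\min(\rho^2,\rho/r).\tag{23}$$

*Step 2: true solutions.* Fix $x_0\in\operatorname{supp}q$. In polar coordinates about $x_0$, put $e_n=J_n(\kappa r)e^{in\varphi}$. This is a superposition of plane waves whose density on $S^1$ has modulus $1/(2\pi)$. The dual of (13) therefore gives $\|e_n\|_{L^2(B)}\le C\kappa^{-1/2}$.

Since $\kappa\ge1/c$ is large, (12) allows us to solve in $L^2(B)$ the equations
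$$u_{1,n}=e_n-G*(v_1u_{1,n}),\qquad u_{2,n}=\overline{e_n}-G*(v_2u_{2,n}).$$
The correction terms are $O(\kappa^{-3/2})$ in $L^2(B)$. Since $\|G\|_{L^2(2B)}\le C\kappa^{-1/2}$, they are also $O(\kappa^{-1})$ in $C(\overline B)$. By (1),
$$\Big|\int q|e_n|^2\Big|\le C\delta\big(\|e_n\|_{L^2(\partial D)}^2+\kappa^{-2}\big)+C\kappa^{-2}\|q\|_\infty.$$
Multiply by $|c_n|$ and sum. By (22) and (23),
$$|\Psi*q(x_0)|\le C\delta\Big(1+\int_{\partial D}\min\Big(\rho^2,\frac\rho{|y-x_0|}\Big)d\sigma(y)\Big)+C\frac\rho\kappa\|q\|_\infty.$$

A disc of radius $h$ meets $\partial D$ in length at most $Ch$, and $|y-x_0|\ge d$ on $\partial D$. A dyadic decomposition bounds the integral by $C\rho\log(2+\min(\rho,1/d))\le C\rho\Lambda$. Take the supremum over $x_0$ and use (21). If $c$ is small, the last term can be absorbed. This proves (20). ∎

## 4. Almost invisible real potentials

In this section we write radial potentials as functions of $t=r^2\in[0,1]$.

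Let $\mathcal If(t)=\int_0^tf$. Since $\operatorname{Re}\int_0^T\bar f\,\mathcal If=\frac12|\mathcal If(T)|^2\ge0$, we have
$$\|e^{-\lambda\mathcal I}\|_{L^2(0,T)\to L^2(0,T)}\le1\qquad(\lambda\ge0).\tag{24}$$
Expanding the exponential shows that $e^{-\lambda\mathcal I}\mathcal I$ is the Volterra convolution with $J_0(2\sqrt{\lambda t})$. For $\lambda\ge0$ this kernel is bounded by $1$.

For $n\ge0$, the regular radial solution of the free equation with angular mode $n$ is
$$j_n(r)=r^n\sum_{i\ge0}\frac{n!\,(-Er^2/4)^i}{i!\,(n+i)!}.$$
It satisfies $\mathcal L_rj_n=n^2j_n$, where $\mathcal L_r=(r\partial_r)^2+Er^2$. The function $W_n(t)=j_n(\sqrt t)^2$ is entire, and the series gives
$$|W_n(t)|\le|t|^ne^{2\kappa\sqrt{|t|}}.\tag{25}$$
The series also shows that $t^{n/2}j_n(\sqrt t)=e^{-E\mathcal I/4}t^n$. On $L^1(0,T)$, the inverse operator $e^{E\mathcal I/4}$ has norm at most $\sum_i(ET/4)^i/(i!)^2\le e^{\kappa\sqrt T}$. Hence
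$$\int_0^T|j_n(\sqrt t)|\,dt\ge\frac{e^{-\kappa\sqrt T}\,T^{n/2+1}}{n+1}.\tag{26}$$

**Lemma 7.** Let $E\ge0$, and let $v$ be a real polynomial with $\|v\|_\infty\le1$ on $[0,1]$. There are a real operator $\mathcal K_v$ on $L^2(0,1)$ and, for each $n\ge0$, a bounded solution $y_n$ of $(\mathcal L_r-r^2v(r^2))y_n=n^2y_n$ on $(0,1]$, such that:

1. $\sup_{(0,1]}|y_n|\ge\frac12\sup_{(0,1]}|j_n|$;
2. $y_n(\sqrt t)\,j_n(\sqrt t)=W_n(t)+\mathcal K_vW_n(t)$;
3. $\|\mathcal K_vf\|_{L^2(0,T)}\le\|v\|_\infty\|f\|_{L^2(0,T)}$ for $0<T\le1$.

For fixed $E$, the map $v\mapsto\mathcal K_v$ is continuous from the sup norm to the operator norm.

*Proof.* For $0<s\le r\le1$ put $\alpha=rs$ and $\gamma=r/s$. Let $\lambda(\gamma)=\frac E4(\gamma+\gamma^{-1}-2)$, which is nondecreasing for $\gamma\ge1$ and vanishes at $1$. Then
$$\mathcal L_r-\mathcal L_s=4r^2\big(\partial_\alpha\partial_\gamma+\lambda'(\gamma)\big).\tag{27}$$

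*The kernel.* On $\{\alpha\ge0,\ \gamma\ge1,\ \alpha\gamma\le1\}$ consider
$$K(\alpha,\gamma)=\tfrac14\mathcal Iv(\alpha)+\int_0^\alpha\!\!\int_1^\gamma\big(\tfrac14v(\alpha_1\gamma_1)-\lambda'(\gamma_1)\big)K(\alpha_1,\gamma_1)\,d\gamma_1\,d\alpha_1.\tag{28}$$
The $i$-th term of the Picard series is bounded by $\alpha(1+E)^i(\alpha\gamma)^i/(i!)^2$. So a solution exists, and $K/\alpha$ is bounded and depends continuously on $v$ in the sup norm.

Differentiate (28) and use $\alpha\gamma\le1$. This shows that the derivatives of $K$ of order at most two with respect to $\alpha\partial_\alpha$ and $\gamma\partial_\gamma$ are $O(\alpha)$, with constants depending on $E$ and $v$.

In the variables $(r,s)$, equations (27) and (28) say that
$$(\mathcal L_r-\mathcal L_s)K=r^2v(r^2)K,\qquad2r\frac d{dr}K(r^2,1)=r^2v(r^2).$$
Define
$$y_n(r)=j_n(r)+\int_0^rK(rs,r/s)\,j_n(s)\,\frac{ds}s.$$
Differentiate twice, and integrate by parts twice using $n^2j_n=\mathcal L_sj_n$. The terms at $s=0$ vanish by the $O(\alpha)$ bounds. We obtain
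$$\begin{aligned}(\mathcal L_r-r^2v-n^2)y_n={}&\Big(2r\frac d{dr}K(r^2,1)-r^2v\Big)j_n\\&+\int_0^r\big[(\mathcal L_r-\mathcal L_s-r^2v)K\big]\,j_n\,\frac{ds}s=0.\end{aligned}$$

*A bound independent of $E$.* As a function of $\alpha$, $K$ satisfies
$$\partial_\gamma K=-\lambda'(\gamma)\,\mathcal IK+\tfrac14\mathcal I\big(v(\gamma\,\cdot)K\big).$$
Duhamel's formula gives, on $[0,1/\gamma]$,
$$K(\cdot,\gamma)=\tfrac14e^{-\lambda(\gamma)\mathcal I}\mathcal Iv+\tfrac14\int_1^\gamma e^{-(\lambda(\gamma)-\lambda(\gamma_1))\mathcal I}\mathcal I\big[v(\gamma_1\cdot)K(\cdot,\gamma_1)\big]\,d\gamma_1.$$
The convolution kernels here are bounded by $1$. So the finite number $k=\sup|K|/\alpha$ satisfies $k\le\frac14\|v\|_\infty+\frac18k$. Therefore
$$|K(\alpha,\gamma)|\le\tfrac12\|v\|_\infty\,\alpha.\tag{29}$$
This gives $|y_n-j_n|\le\frac12\sup|j_n|$, and hence assertion 1.

*Products.* Let $U(\alpha,\gamma)=j_n(r)j_n(s)$. It is a power series in $\alpha$ whose constant term is independent of $\gamma$, and $U(\cdot,1)=W_n$. By (27), $\partial_\gamma U=-\lambda'\mathcal IU$. Hence $U(\cdot,\gamma)=e^{-\lambda(\gamma)\mathcal I}W_n$.

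Multiply the definition of $y_n$ by $j_n(r)$ and substitute $s=r/\gamma$. This gives assertion 2, with
$$\mathcal K_vf(t)=\int_1^\infty K(t/\gamma,\gamma)\,\big(e^{-\lambda(\gamma)\mathcal I}f\big)(t/\gamma)\,\frac{d\gamma}\gamma.$$
By (24), (29) and Minkowski's inequality, the norm of $\mathcal K_v$ on $L^2(0,T)$ is at most
$$\tfrac12\|v\|_\infty\int_1^\infty\gamma^{-3/2}\,d\gamma=\|v\|_\infty.$$
This is assertion 3. The same estimate for a difference of kernels gives continuity. ∎

**Proposition 8.** Let $m\ge3$ and $N\ge\max(m,6)$ be integers, and let $E\ge0$ and $0<\eta\le\frac14$. There is a real radial potential $v$, supported in $|x|\le1$, with
$$\|v\|_{W^{m,1}(\mathbb R^2)}\le C_m\eta,\qquad\tfrac12\eta N^{2-m}\le\|v\|_\infty\le2\eta N^{2-m},$$
and with the following property. If $u_1$ and $u_2$ solve the equation in $|x|<5$ with potentials $v$ and $0$ respectively, then
$$\Big|\int v\,u_1u_2\Big|\le C\,4^{-N}e^{10\kappa}\,\|u_1\|_{L^\infty(|x|<1)}\|u_2\|_{L^1(|x|<5)}.\tag{30}$$
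The constant $C$ is absolute.

*Proof.* Let $\mathcal P_N$ be the space of real polynomials in $t$ of degree at most $N$. We first construct $v$ such that
$$\int_0^1v\,(P+\mathcal K_vP)\,dt=0\qquad\text{for all }P\in\mathcal P_N.\tag{31}$$
In Steps 1 and 2, all norms and inner products are on $(0,1)$.

*Step 1: the leading term.* Put $\omega=(1-t)^m$. Define a polynomial $Y$ of degree $2N-2$ by
$$Y(\sin^2\theta)=\Big(\frac{\sin N\theta}{N\sin\theta}\Big)^4.$$
Then $Y(0)=1$, and $0\le Y\le\min(1,(N^2t)^{-2})$ on $[0,1]$. With $L_{4N}$ the Legendre polynomial of degree $4N$, set
$$F_0(t)=\eta N^{2-m}\,Y(t)\,L_{4N}(1-2t).$$
For $P\in\mathcal P_N$ we have $\deg(Y\omega P)<4N$, so $F_0\perp\omega\mathcal P_N$. Since $|L_{4N}|\le1=L_{4N}(1)$ on $[-1,1]$,
$$F_0(0)=\|F_0\|_\infty=\eta N^{2-m},\qquad\|F_0\|_1\le2\eta N^{-m},\qquad\|F_0\|_2\le\sqrt2\,\eta N^{1-m}.$$

*Step 2: the nonlinear correction.* Let
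$$\mathcal B=\{F_1\in\omega\mathcal P_N:\ \|F_1\|_2\le\eta N^{-m}\}.$$
A polynomial $P$ of degree $n$ satisfies $\|P\|_\infty\le(n+1)\|P\|_2$, by its Legendre expansion. Hence $\|F_1\|_\infty\le3\eta N^{1-m}\le\frac12\eta N^{2-m}$ on $\mathcal B$.

For $F_1\in\mathcal B$ put $F=F_0+F_1$ and $v=\omega F$. Then
$$\tfrac12\eta N^{2-m}\le v(0)\le\|v\|_\infty\le2\eta N^{2-m},\qquad\|F\|_2\le2\eta N^{1-m},\qquad\|F\|_1\le3\eta N^{-m}.$$

Square assertion 3 of Lemma 7 and integrate in $T$ against the positive measure $-d(\omega^2)$. This gives $\|\omega\mathcal K_vf\|_2\le\|v\|_\infty\|\omega f\|_2$. Define $\mathcal T(F_1)\in\omega\mathcal P_N$ by
$$\langle\mathcal T(F_1),\omega P\rangle=-\langle F,\omega\mathcal K_vP\rangle\qquad(P\in\mathcal P_N).$$
The map $\mathcal T$ is continuous. Since $m\ge3$ and $\eta\le\frac14$,
$$\|\mathcal T(F_1)\|_2\le\|v\|_\infty\|F\|_2\le4\eta^2N^{3-2m}\le\eta N^{-m}.$$
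Brouwer's theorem gives a fixed point in $\mathcal B$. Since $F_0\perp\omega\mathcal P_N$, the corresponding $v$ satisfies (31).

*Step 3: regularity.* Let $P$ be a polynomial of degree $n$ in one variable. Apply Bernstein's inequality $\|T'\|_{L^1}\le(\deg T)\|T\|_{L^1}$ to the trigonometric polynomial $T=P(\cos\theta)\sin\theta$. It gives
$$\|(1-x^2)P'\|_{L^1(-1,1)}\le(n+2)\|P\|_{L^1(-1,1)}.$$
Rescale this to the chords of the unit disc. For polynomials of degree $n$ in two variables, we get
$$\|(1-|x|^2)\partial_iP\|_{L^1(|x|<1)}\le(n+2)\|P\|_{L^1(|x|<1)}.$$

The potential $(1-|x|^2)^mF(|x|^2)$ vanishes to order $m$ on the unit circle, so its zero extension lies in $W^{m,1}$. The polynomial $F(|x|^2)$ has degree at most $12N$. Iterating the identity
$$\partial_i\big[(1-|x|^2)^kP\big]=(1-|x|^2)^{k-1}\big[(1-|x|^2)\partial_iP-2kx_iP\big]$$
gives $\|v\|_{W^{m,1}}\le C_mN^m\|F\|_1\le C_m\eta$.

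*Step 4: proof of (30).* By (25) and Cauchy's estimates on $|t|=4$, the function $W_n$ differs from its Taylor polynomial of degree $N$ by at most $\frac134^{n-N}e^{4\kappa}$ on $[0,1]$. Lemma 7 and (31) therefore give
$$\Big|\int_0^1v(t)\,y_n(\sqrt t)\,j_n(\sqrt t)\,dt\Big|\le4^{n-N}e^{4\kappa}\qquad(n\ge0).$$

The solutions of each radial equation that are bounded at $0$ form a one-dimensional space. So the $n$-th angular Fourier coefficient of $u_1$ is $a_ny_{|n|}(r)$ for $r\le1$, and that of $u_2$ is $b_nj_{|n|}(r)$ for $r<5$. By assertion 1 of Lemma 7, and (26) with $T=1$ and $T=25$,
$$|a_n|\le2(|n|+1)e^\kappa\|u_1\|_{L^\infty(|x|<1)},\qquad|b_n|\le(|n|+1)e^{5\kappa}5^{-|n|}\|u_2\|_{L^1(|x|<5)}.$$
Finally,
$$\int v\,u_1u_2\,dx=\pi\sum_{n\in\mathbb Z}a_nb_{-n}\int_0^1v(t)\,y_{|n|}(\sqrt t)\,j_{|n|}(\sqrt t)\,dt.$$
Since $\sum_n(|n|+1)^2(4/5)^{|n|}<\infty$, (30) follows. ∎

## 5. Proof of Theorem 3

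We need a polynomial bound for the Dirichlet problem. Suppose that $\partial D\in C^2$, that $S\ge\max(1,\kappa)$ and $\operatorname{dist}(E,\sigma_D)\ge1/S$, and that $v$ is real with $\|v\|_\infty\le1/(2S)$. Then the solution $u_f$ with boundary value $f$ exists and satisfies
$$\|u_f\|_{L^a(D)}\le CS^5\|f\|_{L^a(\partial D)}\qquad(a=1,\infty).\tag{32}$$

To prove this, note that $\mathcal R=(-\Delta_D+v-E)^{-1}$ has norm at most $2S$ on $L^2$. The operator $G_D=(-\Delta_D)^{-1}$ maps $L^2$ to $L^\infty$, and $\mathcal R=G_D+G_D(E-v)\mathcal R$. So $\mathcal R$ has norm at most $CS^3$ from $L^2$ to $L^\infty$, and by duality from $L^1$ to $L^2$.

The harmonic extension $\mathcal H$ is bounded on $L^\infty$ by the maximum principle. It is bounded from $L^1(\partial D)$ to $L^1(D)$ by positivity and Green's formula, since $G_D1\in C^1(\overline D)$. Now $u_f=\mathcal Hf+\mathcal R((E-v)\mathcal Hf)$ gives (32).

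### Part (a)

Fix $x_0$ and $h\le1$ with $\{|x-x_0|\le5h\}\subset D$. Let $\tilde v$ be the potential of Proposition 8 at energy $h^2E$, with $N=\lceil C_1R\rceil$ and $C_1\ge\max(m,6)$. Set
$$v(x)=h^{-2}\tilde v\big((x-x_0)/h\big).$$
For a small fixed $\eta=\eta(h,M,m)$ we have
$$\|v\|_{W^{m,1}}\le M,\qquad cR^{2-m}\le\|v\|_\infty\le1/(2R).$$
By (1), (30), and (32) with $S=R$,
$$|\langle(\Phi_v-\Phi_0)f,g\rangle|\le CR^{10}\,4^{-N}e^{10R}\,\|f\|_\infty\|g\|_1.$$
If $C_1$ is a large enough constant, the factor on the right is at most $e^{-R}\le\delta$. ∎

### Part (b)

Choose a sequence $\kappa\to\infty$ with
$$\operatorname{dist}(\kappa,\tfrac\pi2\mathbb Z)\le\tfrac\pi8,\qquad\operatorname{dist}(\kappa^2,\sigma_D)\ge\kappa^{-1/2}.$$
Such a sequence exists. The first condition holds for a fixed proportion of $E\in[T,2T]$, while by Weyl's law the second fails on a subset of measure $O(T^{3/4})$.

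Fix $A\ge1$ and $\chi\in C_c^\infty(|x|<1)$ with $0\le\chi\le1=\chi(0)$. For large $\kappa$ in the sequence, put
$$h=A/\kappa,\qquad v=\eta h^{m-2}\chi(x/h).$$
For small $\eta$, independent of $A$ and $\kappa$, we have $\|v\|_{W^{m,1}}\le M$.

The free solution with boundary value $e^{in\varphi}$ is $U_n=J_n(\kappa r)e^{in\varphi}/J_n(\kappa)$. For $r\le h$ we have $|J_n(\kappa r)|\le(A/2)^{|n|}/|n|!$. We treat low and high modes separately.

* Let $|n|\le\kappa^{1/4}$. Hankel's formula with its error bound [DLMF, §10.17] reads
$$J_n(\kappa)=\sqrt{2/(\pi\kappa)}\,\big(\cos(\kappa-\tfrac{n\pi}2-\tfrac\pi4)+O((1+n^2)/\kappa)\big).$$
By the choice of $\kappa$, it gives $|J_n(\kappa)|\ge c\kappa^{-1/2}$.
* Let $|n|>\kappa^{1/4}$. For large $\kappa$, the power series gives $|J_n(x)|\ge\frac12(x/2)^{|n|}/|n|!$ on $[0,3A]$. Compare the disc $r\le h$ with the annulus $2h\le r\le3h$, and use (32) with $S=\kappa$:
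$$\sup_{r\le h}|U_n|\le2^{-|n|}h^{-2}\|U_n\|_{L^1(D)}\le C\kappa^7\,2^{-|n|}.$$

Thus $\sum_n\sup_{r\le h}|U_n|\le C_A\kappa^{1/2}$. The free solution $u_f^0$ with boundary value $f$ therefore satisfies
$$\|u_f^0\|_{L^2(|x|<h)}\le C_A\kappa^{-1/2}\|f\|_{L^1(\partial D)}.$$
The solution with potential $v$ is $u_f=u_f^0-(-\Delta_D-E)^{-1}(vu_f)$. Since $\kappa^{1/2}\|v\|_\infty\to0$, it obeys the same bound with $2C_A$. By (1),
$$\|\Phi_v-\Phi_0\|_{L^\infty\to L^\infty}\le\delta_\kappa:=C_A'\kappa^{-(m-1)},\qquad\text{while}\qquad\|v\|_\infty=\eta A^{m-2}\kappa^{-(m-2)}.$$

Suppose that an estimate $\|q\|_\infty\le C\big(\Omega(\delta)+R^{-(m-2)}\big)$ held with $\Omega(\delta)=o(\delta^{(m-2)/(m-1)})$. Apply it with $\delta=\delta_\kappa$, multiply by $\kappa^{m-2}$, and let $\kappa\to\infty$. This gives $\eta A^{m-2}\le C$ for every $A$, a contradiction. ∎

## References

[A] S. Agmon, *Spectral properties of Schrödinger operators and scattering theory*, Ann. Scuola Norm. Sup. Pisa 2 (1975).

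[B] A. L. Bukhgeim, *Recovering a potential from Cauchy data in the two-dimensional case*, J. Inverse Ill-Posed Probl. 16 (2008).

[BIY] E. Blåsten, O. Yu. Imanuvilov, M. Yamamoto, *Stability and uniqueness for a two-dimensional inverse boundary value problem for less regular potentials*, arXiv:1504.02207.

[BTW] E. Blåsten, L. Tzou, J.-N. Wang, *Uniqueness for the inverse boundary value problem with singular potentials in 2D*, Math. Z. 295 (2020).

[CW] C. I. Cârstea, J.-N. Wang, *Uniqueness for the inverse Schrödinger problem in the plane with $L^p$ potentials, $p>1$*, arXiv:2609.28046.

[DLMF] *NIST Digital Library of Mathematical Functions*, Chapter 10.

[DMMN] T. Daudé, F. Macià, C. Meroño, F. Nicoleau, *Stable factorization of the Calderón problem via the Born approximation*, arXiv:2402.06321.

[F] A. Feizmohammadi, *The planar Calderón problem for $L^p$ potentials*, arXiv:2609.28047.

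[I] M. Isaev, *Instability in the Gel'fand inverse problem at high energies*, arXiv:1206.2328.

[IN] M. Isaev, R. G. Novikov, *Effectivized Hölder-logarithmic stability estimates for the Gel'fand inverse problem*, arXiv:1404.0342.

[INUW] V. Isakov, S. Nagayasu, G. Uhlmann, J.-N. Wang, *Increasing stability of the inverse boundary value problem for the Schrödinger equation*, arXiv:1302.0940.

[KRS] H. Koch, A. Rüland, M. Salo, *On instability mechanisms for inverse problems*, arXiv:2012.01855.

[KUW] P.-Z. Kow, G. Uhlmann, J.-N. Wang, *Optimality of increasing stability for an inverse boundary value problem*, arXiv:2102.11532.

[LST] T. Liimatainen, M. Salo, W. Trad, *Improved stability of low Fourier modes in inverse problems for potentials*, arXiv:2608.20673.

[M] N. Mandache, *Exponential instability in an inverse problem for the Schrödinger equation*, Inverse Problems 17 (2001).

[MMS] F. Macià, C. Meroño, D. Sánchez-Mendoza, *The Born approximation for the fixed energy Calderón problem*, arXiv:2501.05889.

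[N] R. G. Novikov, *The inverse scattering problem on a fixed energy level for the two-dimensional Schrödinger operator*, J. Funct. Anal. 103 (1992).

[NS] R. G. Novikov, M. Santacesaria, *A global stability estimate for the Gel'fand–Calderón inverse problem in two dimensions*, arXiv:1008.4888.

[S] M. Santacesaria, *A Hölder-logarithmic stability estimate for an inverse problem in two dimensions*, arXiv:1306.0763.

[S1] M. Santacesaria, *New global stability estimates for the Calderón problem in two dimensions*, arXiv:1110.0335.

[SP] V. Serov, L. Päivärinta, *New estimates of the Green–Faddeev function and recovering of singularities in the two-dimensional Schrödinger operator with fixed energy*, Inverse Problems 21 (2005).
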